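\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{{\mathcal M}}

\title{Reversible operator algebras and Hilbert's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator algebra is {\em reversible} if it remains an operator algebra, with the same matrix norms, when its product is reversed. Blecher used the injective envelope and the Kaneda--Paulsen theorem to show that such an algebra is 3-commutative: the factors in a product of length at least three may be permuted at will. We deduce this in a few lines from the definitions and Hilbert's inequality. The point is that multiplying the rows and columns of a matrix in alternation produces a triangular truncation. We also give direct proofs of the other parts of Blecher's theorem, which describe how the algebra sits in its injective envelope. The scalars may be real or complex.
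\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ of operators on a Hilbert space $H$ comes with a norm on each matrix space $M_n(A) \subseteq B(H^{(n)})$, and these norms severely restrict the product. By an {\em operator algebra} we mean an algebra with matrix norms which admits a completely isometric homomorphism into some $B(H)$. No identity is assumed. Following \cite{B}, we call $A$ {\em reversible} if it also admits a linear complete isometry $\sigma$ into some $B(K)$ with $\sigma(ab) = \sigma(b)\sigma(a)$. Blecher proved in \cite{BComm} that a reversible operator algebra with an identity of norm one is commutative. In \cite{B} he found nonunital counterexamples, and showed that every reversible operator algebra is nevertheless {\em 3-commutative}. That is,
$$a_1 a_2 \cdots a_n = a_{\tau(1)} a_{\tau(2)} \cdots a_{\tau(n)}$$
for all $n \geq 3$, all $a_1, \dots, a_n \in A$, and all permutations $\tau$.

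The computation in \cite[Theorem 4.2]{B} is brief, but it comes at the end of a long chain of results. It needs the Arveson--Wittstock extension theorem, the injective envelope $I(A)$ of Hamana and Ruan \cite{Ha,Ru}, the ternary product on $I(A)$, and the Kaneda--Paulsen theorem \cite{KP}, whose short proof in \cite{BN2} rests in turn on Youngson's theorem on contractive projections. One may argue instead from the fact that left and right multipliers of an operator space commute (see \cite{BSh,BP} and \cite[Chapter 4]{BLM}), but the proofs of this known to us also pass through the injective envelope or the noncommutative Shilov boundary.

Our proof of 3-commutativity uses none of this theory. We multiply the first row of a matrix by $a$, then the first column by $b$, then the second row by $a$, and so on. The norm never increases, and the two multiplications occur in one order above the diagonal and in the other order below it. Since triangular truncation is unbounded, the two orders must give the same result. That unboundedness, and the Hilbert matrix which witnesses it, are classical (see e.g.\ \cite{KwP}). The idea of acting on some rows of a matrix while fixing the others comes from the characterization of multipliers by Blecher, Effros and Zarikian \cite{BEZ}. We have not seen the alternating argument elsewhere.

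Section \ref{prel} records three elementary norm estimates. Section \ref{three} contains the whole proof of 3-commutativity. The other five parts of \cite[Theorem 4.2]{B} mention $I(A)$ in their statements. We prove them in Section \ref{env}, using only the extension theorem and the fact that $I(A)$ is an injective and rigid ternary ring of operators.

\section{Preliminaries} \label{prel}

An {\em operator space} is a real or complex subspace $X$ of some $B(H)$, with $M_n(X)$ normed as a subspace of $B(H^{(n)})$. A linear map is {\em completely contractive} (resp.\ {\em completely isometric}) if, applied entrywise, it is contractive (resp.\ isometric) on matrices of every size. We write $\Ball(X)$ for the closed unit ball. If $a$ belongs to an algebra $A$ then $L_a$ and $R_a$ are the maps $x \mapsto ax$ and $x \mapsto xa$ on $A$.

For a scalar $n \times n$ matrix $\alpha$, and for $x \in X$ and $y \in M_n(X)$, we have
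\begin{equation} \label{easy}
\| [\alpha_{jk} \, x] \| \leq \| \alpha \| \, \| x \| , \qquad
\Big\| \sum_{j,k} y_{jk} \Big\| \leq n \, \| y \| .
\end{equation}
Indeed $[\alpha_{jk} \, x] = (\alpha \otimes I)(I \otimes x)$, and the sum is obtained by multiplying $y$ by a row and a column of ones, each of norm $\sqrt{n}$.

Let $h$ be the $n \times n$ matrix with $h_{jk} = 1/(k-j)$ for $j \neq k$, and $h_{jj} = 0$. Hilbert's inequality says that
\begin{equation} \label{hil}
\| h \| \leq \pi .
\end{equation}
We recall Toeplitz's proof. Integration by parts gives
$$h_{jk} = \frac{1}{2\pi} \int_0^{2\pi} i (t - \pi) \, e^{i(k-j)t} \, dt ,$$
so $h$ is a compression of the operator of multiplication by $i(t-\pi)$ on $L^2[0,2\pi]$.

\section{Rows, columns, and three-commuting algebras} \label{three}

Call a linear map $S$ on an operator space $X$ {\em contractive on rows} if the norm of a square matrix over $X$, of any size, does not increase when $S$ is applied to the entries of any one row and the other rows are left alone. Define {\em contractive on columns} in the same way.

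\begin{lemma} \label{key}
If $S : X \to X$ is contractive on rows and $T : X \to X$ is contractive on columns, then $ST = TS$.
\end{lemma}

\begin{proof}
Let $x \in X$. Start with the $n \times n$ matrix $[h_{jk} \, x]$. Apply $S$ to row $1$, then $T$ to column $1$, then $S$ to row $2$, then $T$ to column $2$, and so on through row and column $n$. By \eqref{easy} and \eqref{hil} the resulting matrix $y$ has norm at most $\pi \| x \|$. Off the diagonal, row $j$ was treated before column $k$ exactly when $j < k$. Hence $y_{jj} = 0$, and
$$y_{jk} = \frac{TSx}{k-j} , \qquad y_{kj} = - \frac{STx}{k-j} \qquad (j < k).$$
Add up the entries of $y$. Since $\sum_{j<k} \frac{1}{k-j} = \sum_{d=1}^{n} \frac{n-d}{d} = n \, (\frac12 + \cdots + \frac1n)$, the second inequality in \eqref{easy} gives
$$\Big( \frac12 + \cdots + \frac1n \Big) \, \| TSx - STx \| \; \leq \; \pi \| x \| .$$
Now let $n \to \infty$.
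\end{proof}

\begin{theorem}[Blecher] \label{main}
If $A$ is a reversible operator algebra, then the maps $L_a, R_a$ for $a \in A$ all commute with each other, and $A$ is 3-commutative.
\end{theorem}

\begin{proof}
Let $a \in \Ball(A)$, and let $\sigma : A \to B(H)$ be a completely isometric homomorphism. The diagonal matrix $D = {\rm diag}(I, \dots, I, \sigma(a), I, \dots, I)$ is a contraction. Multiplying a matrix over $\sigma(A)$ by $D$ on the left applies $L_a$ to one row, and multiplying by $D$ on the right applies $R_a$ to one column. So $L_a$ is contractive on rows and $R_a$ is contractive on columns. If we take instead a complete isometry $\sigma$ which reverses products, then $L_a$ and $R_a$ trade places. Thus both maps have both properties, and the first assertion follows from Lemma \ref{key} by scaling.

In particular $abc = bac$ and $cab = cba$ for all $a, b, c \in A$. In a product of three or more elements, each pair of adjacent factors has a neighbor on one side or the other, so the pair may be interchanged. These interchanges generate all permutations.
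\end{proof}

The sufficient conditions for commutativity in \cite[Theorem 3.1]{B} follow at once, and they include the unital theorem of \cite{BComm}.

\begin{corollary}
A reversible operator algebra $A$ is commutative if the products $ab$ span a dense subspace, or if $xA = 0$ implies $x = 0$, or if $Ax = 0$ implies $x = 0$.
\end{corollary}

\begin{proof}
By the theorem every product $ab$ is central, and $(ab - ba)A = A(ab - ba) = 0$.
\end{proof}

{\bf Remark.} By \cite{BEZ}, the maps which are contractive on rows are exactly the left multipliers of $X$ of multiplier norm at most one. So the statement of Lemma \ref{key} is known, and our contribution is its proof.

\section{The injective envelope and standard position} \label{env}

A {\em TRO} (ternary ring of operators) is a closed subspace $Z \subseteq B(K)$ with $x y^* v \in Z$ for all $x, y, v \in Z$. The closed spans $ZZ^*$ and $Z^*Z$ are $C^*$-algebras, over which $Z$ is a bimodule. An operator space is {\em injective} if complete contractions into it extend, completely contractively, to every larger operator space. We quote two standard facts (see \cite{Ha,Ru} and \cite[Chapters 1 and 4]{BLM}, or \cite{Sh,BCK} for real scalars):
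\begin{itemize}
\item[(a)] $B(H)$ is injective.
\item[(b)] Each operator space $X$ lies completely isometrically in an injective TRO $Z \subseteq B(K)$ which is {\em rigid}: the identity is the only complete contraction on $Z$ that fixes $X$ pointwise. This is the injective envelope $I(X)$.
\end{itemize}
The next two lemmas are known, and are quoted in \cite{B}. We prove them so that nothing beyond (a) and (b) is assumed. In both, $X \subseteq Z \subseteq B(K)$ are as in (b). The first, with its proof, is due to Blecher and Paulsen \cite[Corollary 1.3]{BP}.

\begin{lemma} \label{cancel}
If $c \in ZZ^*$ and $cX = 0$, or if $c \in Z^*Z$ and $Xc = 0$, then $c = 0$. If $d \in Z$ and $X d^* X = 0$, then $d = 0$.
\end{lemma}

\begin{proof}
In the first case we may suppose that $\| c \| \leq 1$. Then $x \mapsto (1 - c^*c)x$ is a complete contraction on $Z$ fixing $X$. By rigidity $c^* c Z = 0$, so $c^* c c^* = 0$ and $c = 0$. The second case is symmetric. If $X d^* X = 0$ then $X d^* = 0$ by the first case. So $X d^* d = 0$, and $d^* d = 0$ by the second.
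\end{proof}

The second lemma is the harder direction of the Kaneda--Paulsen theorem \cite{KP}. We choose $z$ as Blecher and Neal do in \cite[Theorem 5.2]{BN2}. In place of Youngson's theorem we use a $2 \times 2$ norm estimate of the kind found in their paper \cite[Section 3]{BN1}.

\begin{lemma} \label{prod}
Let $m$ be a product making $X$ an operator algebra. There is a unique $z \in \Ball(Z)$ with $m(a,b) = a z^* b$ for all $a, b \in X$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{cancel}. Let $\sigma : (X,m) \to B(H)$ be a completely isometric homomorphism. Extend $\sigma$ and its inverse to complete contractions $\sigma : Z \to B(H)$ and $Q : B(H) \to Z$. By rigidity $Q \sigma$ is the identity on $Z$. Put $z = Q(I)$, fix $a, b \in \Ball(X)$, and let $d = a z^* b - m(a,b) \in Z$.

Given a contractive finite row $r$ and a contractive finite column $s$ over $Z$, set
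$$u = \begin{bmatrix} a & (1 - aa^*)^{1/2} \, r & 0 \end{bmatrix} , \qquad
v = \begin{bmatrix} b \\ 0 \\ s \, (1 - b^*b)^{1/2} \end{bmatrix} ,$$
where the zeros are sized so that corresponding blocks have equal length. These are contractions with entries in $Z$, of common length $N$ say. Applying $\sigma$ entrywise, we have $\sigma(u) \sigma(v) = \sigma(m(a,b))$. Also $u z_N^* v = a z^* b$, where $z_N = I_N \otimes z$. For real $t$, the matrix
$$M = \begin{bmatrix} u & -t \, m(a,b) \\ t z_N & v \end{bmatrix}
= Q \left( \begin{bmatrix} \sigma(u) & 0 \\ 0 & I_N \end{bmatrix}
\begin{bmatrix} I_N & -t I_N \\ t I_N & I_N \end{bmatrix}
\begin{bmatrix} I_N & 0 \\ 0 & \sigma(v) \end{bmatrix} \right)$$
has norm at most $\sqrt{1 + t^2}$. Let $\zeta$ and $\xi$ be unit vectors in the closed spans $[ZK]$ and $[Z^*K]$ respectively. Pairing $M(u^*\zeta, \xi)$ with $(\zeta, v\xi)$ and taking real parts gives
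\begin{equation} \label{pair}
\| u^* \zeta \|^2 + \| v \xi \|^2 + t \re \langle d \xi , \zeta \rangle \; \leq \; 2 \sqrt{1 + t^2} \; \leq \; 2 + t^2 .
\end{equation}

Each of the first two terms can be made arbitrarily close to $1$. Indeed $\eta = (1 - aa^*)^{1/2} \zeta$ lies in $[ZK]$, so it is as close as we like to the range of some finite row $y$ over $Z$. The row $r = (\varepsilon + yy^*)^{-1/2} y$ is a contraction with entries in $Z$, and as $\varepsilon \downarrow 0$ the operator $rr^*$ tends strongly to the range projection of $y$. Thus $\| u^* \zeta \|^2 = \| a^* \zeta \|^2 + \| r^* \eta \|^2$ can be made close to $\| a^* \zeta \|^2 + \| \eta \|^2 = 1$. The same argument in the TRO $Z^*$ deals with $\| v \xi \|^2$.

So \eqref{pair} yields $t \re \langle d \xi , \zeta \rangle \leq t^2$ for all real $t$, whence $\re \langle d \xi , \zeta \rangle = 0$. Since $d$ maps into $[ZK]$ and vanishes on $[Z^*K]^\perp$, we conclude that $d = 0$.
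\end{proof}

If $cX \subseteq X$ we write $L(c)$ for the map $x \mapsto cx$ on $X$, and if $Xc \subseteq X$ we write $R(c)$ for $x \mapsto xc$. As in \cite[Section 1]{BP}, the {\em left multiplier algebra} $\cM_\ell(X)$ may be defined as the set of maps $L(c)$, for $c$ in the multiplier algebra of $ZZ^*$ with $cX \subseteq X$, with the matrix norms of the elements $c$. The {\em right multiplier algebra} $\cM_r(X)$ is defined likewise from $Z^*Z$. Both are subalgebras of the algebra $CB(X)$ of completely bounded maps. We can now prove all of \cite[Theorem 4.2]{B}.

\begin{theorem}[Blecher] \label{full}
Let $A$ be a reversible operator algebra.
\begin{itemize}
\item[(1)] $A$ has a completely isometric representation as a subalgebra of some $B(K)$ in which $A \subseteq Z \subseteq B(K)$, for a copy $Z$ of $I(A)$ that is both a TRO and a subalgebra. There are unique $z, w \in \Ball(Z)$ with
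$$ab = a z^* b = b w^* a , \qquad a, b \in A .$$
\item[(2)] Each of $Az^*$, $Aw^*$, $z^*A$ and $w^*A$ is a commutative operator algebra.
\item[(3)] The map $L$ embeds $Az^*$ and $Aw^*$ in $\cM_\ell(A)$, and $R$ embeds $z^*A$ and $w^*A$ in $\cM_r(A)$, completely isometrically. The four images are commutative subalgebras of $CB(A)$ which commute with one another. Moreover $L(Az^*) = R(w^*A)$ and $L(Aw^*) = R(z^*A)$.
\item[(4)] $A$ is 3-commutative.
\item[(5)] For $n \geq 3$ and $a_1, \dots, a_n \in A$, the value of $a_1 z_1^* a_2 z_2^* \cdots z_{n-1}^* a_n$ is the same for all choices of $z_k \in \{ z, w \}$.
\item[(6)] $A$ is commutative exactly when $z = w$.
\end{itemize}
\end{theorem}

\begin{proof}
(1)\ Take $A \subseteq Z \subseteq B(K_0)$ as in (b). Lemma \ref{prod} gives $z$ for the product of $A$, and $w$ for the reversed product. To make the product of $A$ agree with composition of operators we use the dilation from \cite[Lemma 4.1]{B}. The maps $V \xi = (\xi, 0)$ and $W \xi = (z \xi, (1 - z^*z)^{1/2} \xi)$ are isometries from $K_0$ to $K = K_0 \oplus K_0$, and $W^* V = z^*$. So $\Phi(x) = V x W^*$ is a complete isometry with
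$$\Phi(x) \Phi(y)^* \Phi(v) = \Phi(x y^* v) , \qquad \Phi(x) \Phi(y) = \Phi(x z^* y) \qquad (x, y, v \in Z).$$
Replace $A, Z, z, w$ by their images under $\Phi$.

(2) and (3)\ The four spaces are algebras because $A z^* A$ and $A w^* A$ lie in $A$. On them the homomorphism $L$ and the antihomomorphism $R$ are one-to-one by Lemma \ref{cancel}, and completely isometric by the definition of the multiplier norms. By (1),
$$L(az^*) = L_a = R(w^*a) , \qquad L(aw^*) = R_a = R(z^*a) \qquad (a \in A).$$
All of these maps commute by Theorem \ref{main}, which gives the remaining assertions.

(4)\ This is part of Theorem \ref{main}.

(5)\ Evaluate the expression from left to right. By (1), each step multiplies the element of $A$ obtained so far by the next $a_k$, on one side or the other. The result is the product of $a_1, \dots, a_n$ in some order, so (4) applies.

(6)\ By (1), $A$ is commutative if and only if $A (z - w)^* A = 0$. Now use Lemma \ref{cancel}.
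\end{proof}

{\bf Remark.} The complete isometries in (3) refer to the multiplier norms, as they do in the proof in \cite{B}. The matrix norms of $CB(A)$ cannot be used instead, since $Az^*$ and $w^*A$ need not be completely isometric to each other, contrary to a passing sentence in that proof. In \cite[Example 5.2]{B}, the algebra $A \subseteq M_4$ is spanned by $e_{13} + e_{24}$, $e_{12} - e_{34}$ and $e_{14}$, and $z = -w = e_{22} + e_{33}$. There $Az^* = {\rm Span} \{ e_{12}, e_{13} \}$ is a row space, while $w^*A = {\rm Span} \{ e_{24}, e_{34} \}$ is a column space.

\bigskip

{\em Closing remark.} The argument of Section \ref{three} is not tied to Hilbert space. Let $1 < p < \infty$, and norm matrices over $B(L^p(\mu))$ by their action on $\ell^p$-direct sums of copies of $L^p(\mu)$. The matrices $D$ are still contractions. The estimates \eqref{easy} hold with $\| \alpha \|$ computed on $\ell^p_n$, and \eqref{hil} holds with a constant depending only on $p$, by M. Riesz's theorem that the discrete Hilbert transform is bounded on $\ell^p$ \cite{Ri}. So the same proof shows that an algebra of operators on an $L^p$-space is 3-commutative whenever it has a completely isometric, product reversing representation on an $L^p$-space.

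\end{document}
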